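\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\setlist[enumerate]{label=(\roman*),font=\normalfont}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\rs}{\mathbb P^1(\mathbb C)}
\newcommand{\Sym}{\mathcal S}
\newcommand{\Alt}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}

\title[Portraits and profinite iterated monodromy groups]{Ramification portraits and profinite geometric iterated monodromy groups in arbitrary degree}
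\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees $d$ in which the ramification portrait of a postcritically finite polynomial always determines its profinite geometric iterated monodromy group up to conjugacy. They are the primes other than $7$, $11$, $13$, $23$ and $31$. In degree $3$, we show that both parts of a theorem of Hlushchanka, Lukina and Wardell, on conjugacy and on invariable generation, hold for every polynomial. We also prove that the portrait determines the group among all rational maps of degree $d\geq5$ with alternating or symmetric monodromy, whatever the critical orbits are, and we describe these groups explicitly. For general rational maps we give counterexamples in every degree $d\geq3$, including ones with symmetric monodromy in degrees $3$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

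This article is about the extent to which the critical orbits of a rational map control its profinite geometric iterated monodromy group. Hlushchanka, Lukina and Wardell \cite[Thm.~1.5]{HLW} considered postcritically finite cubic polynomials satisfying their Assumption~(Y): no finite postcritical point has all of its preimages in the critical orbits. They proved that the standard generators then generate the group invariably, and that the ramification portrait determines the group up to conjugacy. They asked whether the second statement holds for all postcritically finite rational maps \cite[Problem~1.11]{HLW}.

We remove Assumption~(Y) and postcritical finiteness, and we find the exact set of degrees in which the conjugacy statement holds for polynomials. For rational maps the answer to the question is negative in every degree $d\geq3$. It becomes positive when $d\geq5$ and the monodromy group of the map is alternating or symmetric.

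\subsection{Profinite iterated monodromy groups}
Let $f\in\C(z)$ have degree $d\geq2$, and let $e_q$ be its local degree at $q\in\rs$. Write $C(f)$ for the critical set and $P=P(f)=\bigcup_{n\geq1}f^n(C(f))$ for the postcritical set. The map is \emph{PCF} if $P$ is finite. The \emph{ramification portrait} of $f$ is the directed graph on $C(f)\cup P$ with $e_q$ edges from each vertex $q$ to $f(q)$. We allow it to be infinite.

The solutions of $f^n(z)=t$, $n\geq0$, in an algebraic closure of $\C(t)$ form a $d$-ary rooted tree $T$. The image $G(f)$ of the absolute Galois group of $\C(t)$ in $W=\Aut(T)$ is the \emph{profinite geometric iterated monodromy group}. For maps over number fields, it is the group $G^{geom}(f)$ of \cite{HLW}. Its action on the first level is the \emph{monodromy group} $M(f)\subset\Sym_d$.

Each $p\in P$ gives an inertia generator $g_p\in G(f)$, defined up to conjugacy in $G(f)$. For PCF maps these are the classes of the standard generators. A subset \emph{invariably generates} a profinite group if no proper closed subgroup contains a conjugate of each of its elements.

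Pink \cite{Pink} described $G(f)$ for quadratic polynomials, and Adams and Hyde \cite{AH} did so for unicritical ones. Families of Belyi maps were treated in \cite{BFHJY,BEK}. Zhu \cite{Zhu} proved that $G(f)$ is of finite type for polynomials whose finite critical points all wander. Jones and Peters \cite{JP} found two polynomials of degree $6$ with the same critical orbits and different monodromy groups.

Three further papers are close to ours. Write $[A]^\infty$ for the infinite iterated wreath product of a permutation group $A$. K\"onig, Neftin and Rosenberg \cite{KNR} showed that the iterates of a \emph{polynomial} with $M(f)\supset\Alt_d$, $d\geq5$, have large monodromy groups, containing the iterated wreath products of $\Alt_d$. Behajaina, K\"onig and Neftin \cite{BKN} showed that $G(f)\supset[C_d]^\infty$ for polynomials of odd prime degree with dihedral monodromy, apart from Chebyshev polynomials up to sign. These are lower bounds and do not identify the group. Juul \cite{Juul} identified $G(f)$ for rational maps with $M(f)=\Sym_d$ under parity hypotheses on the level stabilizers. The groups she obtains are cut out by a single parity relation, imposed at every vertex. In general there is a second kind of relation, see Example~\ref{ex-J}, and we show that there are no others.

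\subsection{Main results}
Put $\EE=\{7,11,13,23,31\}$. Conjugacy of iterated monodromy groups always means conjugacy in $W$. Maps are not assumed to be PCF unless we say so.

\begin{thm}\label{thm-poly}
Let $f$ be a polynomial of prime degree $d$, and let $S=\{g_p:p\in P(f)\}$.
\begin{enumerate}
\item\label{poly-i} The set $S$ invariably generates $G(f)$ if and only if its image invariably generates $M(f)$. This is always the case for $d=3$.
\item\label{poly-ii} Let $f'$ be a polynomial whose portrait is isomorphic to that of $f$. Then $G(f)$ and $G(f')$ are conjugate if and only if $M(f)$ and $M(f')$ are conjugate in $\Sym_d$. This is always the case for $d\notin\EE$.
\end{enumerate}
\end{thm}

Let $\DD$ be the $\F_2$-vector space of finite subsets of $\rs$, which we identify with their indicator functions. Let $\DD^0$ be the subspace of sets of even size. Define linear maps of $\DD$ by
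\[
(f_*\chi)(p)=\sum_{f(q)=p}\chi(q),\qquad (f^*\psi)(q)=e_q\,\psi(f(q)).
\]
When $A=[M(f),M(f)]$ has index at most $2$ in $M(f)$, let $\eps\colon M(f)\to\F_2$ be the homomorphism with kernel $A$, and put $\Delta=\{p:\eps(g_p)=1\}$. For a cubic map with $M(f)=\Sym_3$, this is the set of images of the simple critical points.

\begin{defn}\label{def-adm}
A rational map $f$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $M(f)$ is primitive, non-abelian and simple;
\item\label{A2} $M(f)=\Sym_d$ with $d\geq5$;
\item\label{A3} $M(f)=\Sym_3$ with $d=3$, or $f$ is a polynomial of prime degree $d\geq5$ with $M(f)$ dihedral; and in either case $\Delta\notin f^*\DD$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm-rat}
Let $f$ be admissible. If $f'$ has a portrait isomorphic to that of $f$, and $M(f')$ is conjugate to $M(f)$, then $G(f')$ is conjugate to $G(f)$.

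In particular, two rational maps of degree $d\geq5$ with isomorphic portraits and with monodromy groups containing $\Alt_d$ have conjugate profinite geometric iterated monodromy groups.

Theorem~\ref{thm-poly}\ref{poly-i} also holds for all admissible polynomials.
\end{thm}

The restrictions on the degree cannot be relaxed.

\begin{thm}\label{thm-counter}
Each of the following classes contains two PCF maps of degree $d$, defined over number fields, with isomorphic portraits and non-conjugate profinite geometric iterated monodromy groups:
\begin{enumerate}
\item\label{c-i} polynomials, for every composite $d$ and every $d\in\EE$;
\item\label{c-ii} non-Latt\`es rational maps with cyclic monodromy group, for every $d\geq3$;
\item\label{c-iii} rational maps with monodromy group $\Sym_d$, for $d=3$ and for $d=4$.
\end{enumerate}
\end{thm}

\begin{cor}
Among PCF polynomials of degree $d\geq 2$, the portrait determines $G(f)$ up to conjugacy if and only if $d$ is a prime outside $\EE$. Among PCF rational maps of degree $d\geq3$ with monodromy group $\Sym_d$, it does so if and only if $d\geq5$.
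\end{cor}

The proof of Theorem~\ref{thm-rat} computes $G(f)$ level by level; see Theorem~\ref{thm-levels}. For $M(f)=\Sym_d$ with $d$ odd, the answer has a closed form. For $g\in W$, let $s_k(g)\in\F_2$ count the vertices $v$ of level $k$ whose section $g|_v$ is an odd permutation of the first level. For $a=\sum a_k\xi^k\in\F_2[\xi]$ put $s_a=\sum a_ks_k$, and let
\[
I_f=\{a:a(f_*)\Delta=0\},\qquad J_f=\{a:a(f_*)\Delta\in f^*\DD\}.
\]
Let $G(I_f,J_f)$ be the group of all $g\in W$ such that, at every vertex $v$,
\begin{equation}\label{eq-IJ}
s_a(g|_v)=0\quad(a\in I_f),\qquad s_a(g|_{v1})=\dots=s_a(g|_{vd})\quad(a\in J_f).
\end{equation}

\begin{thm}\label{thm-structure}
Let $f$ be admissible, let $G=G(f)$, and let $\mathfrak C=\overline{[G,G]}$.
\begin{enumerate}
\item\label{s-i} The group $G$ contains a conjugate of $[A]^\infty$. If $f$ is PCF, then $G$ is regular branch over $\mathfrak C$, that is, $\mathfrak C$ has finite index and $\mathfrak C^d\subset\mathfrak C$.
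\item\label{s-ii} If $M(f)=\Sym_d$ with $d$ odd, then $G$ is conjugate to $G(I_f,J_f)$. Two such maps of the same degree have conjugate groups if and only if they have the same pair $(I_f,J_f)$.
\end{enumerate}
\end{thm}

\subsection{Directions for future work}
Two natural cases are not settled here. Our cubic examples with symmetric monodromy are Latt\`es maps, which suggests the first one.

\begin{prob}
Does the portrait determine $G(f)$ for non-Latt\`es cubic maps with $M(f)=\Sym_3$ and $\Delta\in f^*\DD$?
\end{prob}

\begin{prob}
Does the equivalence in Theorem~\ref{thm-poly}\ref{poly-ii} hold for all indecomposable polynomials?
\end{prob}

By Theorem~\ref{thm-rat} and \cite{Mu}, the second problem concerns only the degrees $4$, $6$, $8$, $9$, $10$ and $21$.

\subsection{Organization of the paper}
Section~\ref{sec-trees} fixes notation. Section~\ref{sec-inertia} contains the geometric input and Section~\ref{sec-model} the group-theoretic input. They are combined in Section~\ref{sec-main} to prove Theorems~\ref{thm-poly} and~\ref{thm-rat}. Theorem~\ref{thm-structure} is proved in Section~\ref{sec-branch}, and Theorem~\ref{thm-counter} in Section~\ref{sec-counter}.

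\section{Actions on trees}\label{sec-trees}

\subsection{Wreath recursions}
We identify $T$ with the tree of words in the letters $1,\dots,d$. An element $g\in W$ is written $g=(g|_1,\dots,g|_d)\sigma$, where the $g|_i\in W$ are its sections and $\sigma\in\Sym_d$. For $G\subset W$, let $G_n\subset W_n$ be the group induced on the first $n$ levels. By compactness, a closed subgroup $G$ is conjugate to (or into) a closed subgroup $G'$ if this is true for $G_n$ and $G'_n$ for every $n$.

We write $\be_1,\dots,\be_d$ for the standard basis of $\F_2^d$, and $\mathbf 1$ for their sum.

\subsection{Groups with one maximal normal subgroup}
For a finite group $H$, let $H^{(2)}$ be the subgroup generated by the squares. It is the common kernel of the elements of $\Hom(H,\F_2)$, which we call \emph{characters}.

A finite group $K$ is \emph{one-headed} if it has exactly one maximal normal subgroup. The corresponding simple quotient is its \emph{head}. A normal subgroup of $K$ that maps onto the head equals $K$.

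\begin{lemma}\label{lem-subdirect}
Let $K$ be one-headed with head $\pi\colon K\to A$. A subgroup of $K^d$ that maps onto every factor $K$ and onto $A^d$ equals $K^d$.
\end{lemma}

\begin{proof}
Otherwise take the least $j$ for which its projection $U$ to the first $j$ factors is proper. Then $\{k:(1,\dots,1,k)\in U\}$ is a proper normal subgroup of $K$, so it lies in $\ker\pi$. Hence there is an epimorphism $\theta\colon K^{j-1}\to A$ with $\pi(k_j)=\theta(k_1,\dots,k_{j-1})$ on $U$. On each factor $\theta$ is trivial or surjective, and in both cases it kills $\ker\pi$. So $\pi(k_j)$ is a function of $\pi(k_1),\dots,\pi(k_{j-1})$, and $U$ does not map onto $A^j$.
\end{proof}

\section{Standard generators and pullbacks of covers}\label{sec-inertia}

\subsection{Generators and characters}
Let $\Gamma$ be the absolute Galois group of $\C(t)$, and let $z_1,\dots,z_d$ be the roots of $f(z)=t$. We label $T$ using $\C$-automorphisms of $\overline{\C(t)}$ that send $t$ to $z_i$. With $G=G(f)$ and $M=M(f)$, this gives
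\[
G_{n+1}\subset G_n\wr M=G_n^d\rtimes M .
\]
The group $G_{n+1}$ maps onto $M$, and $g\mapsto g|_i$ maps the stabilizer of the letter $i$ onto $G_n$.

We put $g_p=1$ for $p\notin P$. Only finitely many $g_p$ are non-trivial in $G_n$, and suitable conjugates of these generate $G_n$ and have product $1$. A small loop around $f(q)$, traversed $e_q$ times, lifts to a small loop around $q$. This gives the following standard fact; compare \cite[Sec.~3]{HLW} and \cite[Sec.~3]{AH}.

\begin{lemma}\label{lem-inertia}
Let $g$ be a $G$-conjugate of $g_p$. The cycles of $g$ on the first level correspond to the points $q\in f^{-1}(p)$, and the cycle of $q$ has length $e_q$. The section of $g^{e_q}$ at any letter of this cycle is $G$-conjugate to $g_q$.
\end{lemma}

By Kummer theory, the map $\chi\mapsto\{p:\chi\text{ is ramified at }p\}$ identifies the continuous homomorphisms $\Gamma\to\F_2$ with $\DD^0$. We use it to regard
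\[
X_n:=\Hom(G_n,\F_2)
\]
as a space of even subsets of $P$, so that $\chi(p)=\chi(g_p)$. For example, $\eps$ corresponds to $\Delta$.

If $r\in\C(t)$ has odd order exactly on $\psi$, then $r\circ f$ has odd order exactly on $f^*\psi$. Therefore, if $\psi\in\DD^0$ and $f^*\psi\in X_n$, then
\begin{equation}\label{eq-restr}
\psi(\gamma)=(f^*\psi)(\gamma|_i)\qquad\text{for all $\gamma\in\Gamma$ fixing the letter $i$.}
\end{equation}
If $M$ is primitive and $d>2$, then $\C(z_i)/\C(t)$ has no quadratic subextension, so $f^*$ is injective on $\DD^0$.

\subsection{A map is not a pullback along itself}
If a cover with local monodromies $\kappa_p$ is pulled back along $f$, the result has local monodromy $\kappa_{f(q)}^{e_q}$ at $q$. We must rule out that this result is $f$ again. For polynomials the point $\infty$ does this at once. For rational maps we use a count of the kind familiar from pullbacks of hypergeometric equations \cite{Vid}, followed by a dynamical argument.

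For $\sigma\in\Sym_d$, let $\cyc\sigma$ be its number of cycles, including fixed points, and let $\ind\sigma=d-\cyc\sigma$.

\begin{prop}\label{prop-nopull}
Let $f$ have a primitive non-solvable monodromy group $M\subset\Sym_d$ and local monodromies $\lambda_q$. There is no branched cover of $\rs$ of degree $d$ with monodromy group $M$ whose local monodromies $\kappa_p$ satisfy
\begin{equation}\label{eq-pull}
\lambda_q\text{ has the cycle type of }\kappa_{f(q)}^{e_q}\qquad\text{for all }q\in\rs .
\end{equation}
\end{prop}

\begin{proof}
Suppose there is one. Let $B$ be its branch set, $b=|B|$, and $\nu_p=\ord\kappa_p$. Let $V$ be the set of critical values of $f$. Since $M$ is not cyclic, $b\geq3$ and $|V|\geq3$. By \eqref{eq-pull}, $f(V)\subset B$, and a point $q\in f^{-1}(p)$ lies outside $V$ exactly when $\nu_p\mid e_q$. For $p\in B$ put
\[
m_p=|f^{-1}(p)\cap V|,\qquad r_p=|f^{-1}(p)\setminus V|,\qquad r=\sum_{p\in B}r_p .
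\]
Then $r_p\leq(d-m_p)/\nu_p$. The Riemann--Hurwitz formula for $f$ gives $|f^{-1}(B)|=(b-2)d+2+\sum_{q\in V\setminus B}\ind\lambda_q$, that is,
\begin{equation}\label{eq-r}
r=(b-2)d+2-|V\cap B|+\sum_{q\in V\setminus B}(\ind\lambda_q-1).
\end{equation}

\textbf{Step 1: $b=3$.} Counting $f^{-1}(B)$ with multiplicity and using \eqref{eq-r},
\[
bd\geq2r+|V|\geq2(b-2)d+4-b .
\]
So $(b-4)(d-1)\leq0$. If $b=4$, equality holds throughout. Then $V=B$ and all local degrees of $f$ are at most $2$. So $M$ is generated by four involutions with product $1$, and is solvable. Hence $b=3$.

\textbf{Step 2: $B\subset V$.} As $M$ is a non-solvable quotient of a triangle group, either $\sum1/\nu_p<1$, or the $\nu_p$ are $2,3,5$ and $M\cong\Alt_5$. In the first case $r<d$. In the second, primitivity gives $d\leq10$, so $r\leq31d/30-3/5<d$. Now \eqref{eq-r} shows that
\[
r=d-1,\qquad B\subset V,\qquad \lambda_q\text{ is a transposition for }q\in V\setminus B .
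\]
In particular $f(B)\subset B$.

Put $\delta_p=\cyc\kappa_p-r_p$. Since $\cyc\kappa_p\geq d/\nu_p$, we have $\delta_p\geq0$, and $\delta_p\geq1$ whenever $m_p\geq1$. The Riemann--Hurwitz formula for the cover gives $\sum_{p\in B}\cyc\kappa_p\leq d+2$. Hence $\sum_{p\in B}\delta_p\leq3$.

\textbf{Step 3: all $r_p$ are positive.} Suppose $B=\{p,p',p''\}$ and $r_p=0$. The orders $\nu_{p'},\nu_{p''}$ are not both $2$, so $d-1\leq\lfloor d/2\rfloor+\lfloor d/3\rfloor$. As $d\geq5$, this forces $d=6$ and equality. So $\lambda_{p'},\lambda_{p''}$ have cycle types $2^3$ and $3^2$ in some order, and $m_{p'}=m_{p''}=0$.

Thus $f(V)=\{p\}$, and both cycle types occur among the powers of $\kappa_p$. Hence $\kappa_p$ is a $6$-cycle. None of its powers is a transposition, so $V=B$. Then $\ind\lambda_p=10-3-4=3$, so $\lambda_p$ has type $2^3$. This makes $M$ dihedral, a contradiction.

\textbf{Step 4: the dynamics on $B$.} By Step~3 and \eqref{eq-pull}, for all $p\in B$,
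\[
\nu_p\ \big|\ \ord\lambda_p=\nu_{f(p)}/\gcd(\nu_{f(p)},e_p).
\]
Let $Z$ be the set of periodic points in $B$. For $p\in Z$ it follows that $\ord\lambda_p=\nu_p=\nu_{f(p)}$ and that $e_p$ is prime to this number. So $\lambda_p$ has the cycle type of $\kappa_{f(p)}$. Also $e_p$ is a cycle length of $\lambda_{f(p)}$, so it divides $\nu_{f(p)}$, and $e_p=1$. Hence $\lambda_p$ and $\kappa_p$ have fixed points for all $p\in Z$, and
\[
\sum_{p\in Z}\delta_p=\sum_{p\in Z}(\cyc\lambda_p-r_p)=\sum_{p\in Z}m_p .
\]
Let $Z'=\{p\in B\setminus Z:f(p)\in Z\}$. For $p\in Z'$, the permutation $\lambda_p$ has a fixed point by \eqref{eq-pull}, so $m_p\geq1$ and $\delta_p\geq1$. Therefore
\[
3\geq\sum_{p\in B}\delta_p\geq\sum_{p\in Z}m_p+|Z'|\geq|Z|+2|Z'| .
\]
So either $Z=B$ or $|Z|=|Z'|=1$, and in both cases equality holds throughout.

If $Z=B$, then every $m_p$ equals $1$. So $\lambda_p$ consists of one fixed point and $r_p$ cycles of length $\nu_p$. Then $d-1=r=(d-1)\sum1/\nu_p$, whereas $\sum1/\nu_p\neq1$ by Step~2.

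Otherwise $B=\{u,p,z\}$ with $u\mapsto p\mapsto z\mapsto z$, where $m_z=2$ and $\delta_u=m_u=0$. The permutation $\kappa_z$ has the type of $\lambda_z$: a fixed point, a cycle of length $e_p$, and cycles of length $\nu_z$. By \eqref{eq-pull}, $\lambda_p$ has at least two fixed points, and all of its other cycles have length $\ord\lambda_p$, a multiple of $\nu_p$. So $f^{-1}(p)\cap V$ consists of at least two points, all non-critical. One is $u$, and another lies outside $B$. The latter shows that $\kappa_p$ is a transposition, and hence so is $\lambda_u$. Then $\lambda_u$ has a fixed point, contradicting $m_u=0$.
\end{proof}

\section{Model groups}\label{sec-model}

In this section $M\subset\Sym_d$ is one of the groups in Definition~\ref{def-adm}. It is primitive and not regular. The subgroup $A=[M,M]=M^{(2)}$ is simple and transitive, and lies in every non-trivial normal subgroup of $M$.

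We fix a finite group $H$ with an epimorphism $\pi\colon H\to M$, and put $K=H^{(2)}$, $Q=H/K$ and $X=\Hom(H,\F_2)$. We also write $\eps$ for the character $\eps\circ\pi$. We assume:
\begin{equation}\label{hyp}
\text{$K$ is one-headed, and $X=0$ in case \ref{A1}.}\tag{H}
\end{equation}
The head of $K$ is then $\pi\colon K\to A$.

\begin{defn}
For a subspace $Y\subset X$, the \emph{model group} is
\[
L=L(H,Y)=\{(h_1,\dots,h_d)\sigma\in H\wr M:\ \eta(h_1)=\dots=\eta(h_d)\text{ for all }\eta\in Y\}.
\]
It has the following characters, where $g=(h_1,\dots,h_d)\sigma$:
\[
\eps(g)=\eps(\sigma),\qquad\chi^\sharp(g)=\sum_i\chi(h_i)\quad(\chi\in X),\qquad\eta^\flat(g)=\eta(h_1)\quad(\eta\in Y).
\]
Their common kernel is $\widehat K=R\rtimes A$, where $K^d\subset R\subset H^d$ and
\[
R/K^d=\Big\{(b_i)\in(Y^\perp)^d:\sum b_i=0\Big\}.
\]
Here $Y^\perp\subset Q$ is the annihilator of $Y$.
\end{defn}

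Note that $R$ is normal in $H\wr M$, and that $R/K^d$ is spanned by the elements $b\otimes(\be_i+\be_j)$ with $b\in Y^\perp$.

\begin{lemma}\label{lem-head}
If $A$ is non-abelian or $\eps\notin Y$, then $\widehat K$ is one-headed.
\end{lemma}

\begin{proof}
Let $\theta\colon\widehat K\to\Sigma$ be an epimorphism onto a simple group. We must show that $\theta(R)=1$.

Suppose $\theta(K^d)\neq1$, so that $\theta(K^d)=\Sigma$. The $d$ factors are normal in $K^d$ and conjugate under $A$, so each maps onto $\Sigma$. They commute, so $\Sigma$ is abelian, and on the first factor $\theta$ is the map to the head. Thus $A$ is cyclic of odd prime order, and $\eps\notin Y$. Choose $h\in H$ with image in $Y^\perp$ and $\eps(h)=1$. Conjugation by $(h,h^{-1},1,\dots,1)\in R$ inverts the head of the first factor. This is impossible, as $\Sigma$ is abelian.

So $\theta(K^d)=1$. If $\theta(R)\neq1$, then $\Sigma\cong\F_2$, and $\theta$ gives a non-zero $A$-invariant linear form on $R/K^d$. By \eqref{hyp}, $A$ is then $\Alt_d$ or $\Z/d$. For $i\neq j$ there is a third letter $k$ such that $\be_i+\be_k$ and $\be_k+\be_j$ lie in one $A$-orbit; for $\Z/d$ take $k=(i+j)/2$. So the form vanishes on every $b\otimes(\be_i+\be_j)$, a contradiction.
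\end{proof}

For a subgroup $E\subset H\wr M$ that maps onto $M$, put $E_0=E\cap H^d$ and
\[
Y(E)=\{\eta\in X:\ \eta(h_1)=\dots=\eta(h_d)\text{ for all }(h_1,\dots,h_d)\in E_0\}.
\]

\begin{lemma}\label{lem-normalize}
Some $H^d$-conjugate of $E$ lies in $L(H,Y(E))$.
\end{lemma}

\begin{proof}
In case \ref{A1} there is nothing to prove. The elements of a basis of $Y(E)$ take independent values on $H$, so we may treat them one at a time. It thus suffices to prove the following claim: if $\bar E\subset\F_2\wr M$ maps onto $M$ with kernel $\langle\mathbf1\rangle$, then $\bar E$ is conjugate under $\F_2^d$ to $\langle\mathbf1\rangle\times M$.

Let $M$ be dihedral, possibly $\Sym_3$. Then $\bar E$ has a normal subgroup of order $d$. By Sylow's theorem in $\F_2\wr A$, this subgroup is $\F_2^d$-conjugate to $A$. The normalizer of $A$ in $\F_2\wr M$ is $\langle\mathbf1\rangle\times M$, which gives the claim.

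Let $M=\Sym_d$ with $d\geq5$. Take $u\tau,u'\tau'\in\bar E$ over disjoint transpositions $\tau=(i\,j)$ and $\tau'=(k\,l)$. Their commutator is
\[
(u_k+u_l)(\be_k+\be_l)+(u'_i+u'_j)(\be_i+\be_j).
\]
It lies in $\langle\mathbf1\rangle$, and $d\geq5$, so $u_k=u_l$. Similarly $(u\tau)^2\in\langle\mathbf1\rangle$ gives $u_i=u_j$. So $\tau$ has a lift with $u\in\{0,\be_i+\be_j\}$. Conjugation by $w\in\F_2^d$ adds $(w_i+w_j)(\be_i+\be_j)$ to $u$. We can therefore achieve $u=0$ for all the transpositions $(i\ \,i+1)$ simultaneously.
\end{proof}

\section{Invariable generation and conjugacy of groups}\label{sec-main}

\subsection{Passing from one level to the next}
Let $f$ be admissible, let $G=G(f)$, and put
\[
Y_n=X_n\cap f^*\DD^0 .
\]
In case \ref{A3} we have $\eps\notin Y_n$.

\begin{prop}\label{prop-key}
Suppose that $H=G_n$ satisfies \eqref{hyp}, and form $R$ with $Y=Y_n$. Let $E=G_{n+1}$. If $f$ is a polynomial, allow more generally any $E\subset G_{n+1}$ that contains a conjugate $\tilde g_p$ of every $g_p$, maps onto $M$, and whose stabilizer of each letter $i$ maps onto $H$ under $g\mapsto g|_i$. Then $Y(E)=Y_n$ and $R\subset E$.
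\end{prop}

We first identify $Y(E)$, then show that $K^d\subset E$, and finally work in the vector space $Q^d$. The alternative between a full and a diagonal kernel in the second step is the one used in \cite{KNR}.

\begin{proof}
\textbf{Step 1: $Y(E)=Y_n$.} The inclusion $Y_n\subset Y(E)$ follows from \eqref{eq-restr}. Let $\eta\in Y(E)$. By Lemma~\ref{lem-normalize}, $\eta^\flat$ yields a character $\theta$ of $E$ such that $\theta(g)=\eta(g|_i)$ whenever $g$ fixes $i$. Put $\psi(p)=\theta(\tilde g_p)$. By Lemma~\ref{lem-inertia},
\[
\eta(q)=\theta\big(\tilde g_{f(q)}^{\,e_q}\big)=e_q\,\psi(f(q)),
\]
so $\eta=f^*\psi$. If $E=G_{n+1}$, then $\psi\in X_{n+1}\subset\DD^0$. If $d$ is odd, then $|\psi|\equiv|\eta|\equiv0\pmod 2$. If $f$ is a polynomial of even degree, then $f^*\{\infty\}=0$, and we may change $\psi(\infty)$ to make $|\psi|$ even. In all cases $\eta\in Y_n$.

\textbf{Step 2: $K^d\subset E$.} The group $E_0$ is normal of index $|M|/d$ in the stabilizer of $i$. So its $i$-th projection is normal of index at most $|M|/d$ in $H$. The image of this projection in $M$ is thus a non-trivial normal subgroup, and contains $A$. The squares of elements of $E_0$ lie in $E\cap K^d$. Hence the $i$-th projection of $E\cap K^d$ is a normal subgroup of $K$ that maps onto $A$, and so it equals $K$. By Lemma~\ref{lem-subdirect}, it suffices to show that the image $N$ of $E\cap K^d$ in $A^d$ is all of $A^d$.

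Let $A$ be abelian. An element $g\in E_0$ acts on the $i$-th factor of $A^d$ by the sign $(-1)^{\eps(g|_i)}$. Equality of these sign characters is an $M$-invariant equivalence relation on the letters. It has more than one class, because $\eps\notin Y(E)$. By primitivity, the $d$ characters are distinct. Since $N$ is $E_0$-invariant and has non-zero projections, $N=A^d$.

Let $A$ be non-abelian. A subdirect product of copies of $A$ is a product of diagonal subgroups along a partition of the factors. For $N$ this partition is $M$-invariant. So if $N\neq A^d$, the first projection $N\to A$ is an isomorphism. Conjugation on $N$ then defines a homomorphism $\rho\colon E\to\Aut(A)$ with
\[
\rho(g)=\pi(g|_1)\in M\subset\Aut(A)\qquad\text{whenever $g$ fixes the letter $1$.}
\]
The conjugates of the stabilizer of $1$ generate $E$, and $M$ is normal in $\Aut(A)$. Hence $\rho(E)=M$. By Lemma~\ref{lem-inertia}, the permutations $\kappa_p=\rho(\tilde g_p)$ satisfy \eqref{eq-pull}. If $f$ is a polynomial, then $\kappa_\infty^d$ is a $d$-cycle in $\Sym_d$, which is impossible. If $E=G_{n+1}$, then $\rho$ defines a cover of $\rs$, contradicting Proposition~\ref{prop-nopull}.

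\textbf{Step 3: $R\subset E$.} Let $\bar E_0=E_0/K^d$, an $M$-invariant subspace of $Q^d$. In case \ref{A1} we have $Q=0$ and are done.

Let $M=\Sym_d$. For $b\in\bar E_0$, adding $b$ to its image under $(i\,j)$ gives $(b_i+b_j)\otimes(\be_i+\be_j)\in\bar E_0$. By Step~1, the elements $b_i+b_j$ span $Y^\perp$. By double transitivity, $R/K^d\subset\bar E_0$.

It remains to treat polynomials with dihedral monodromy and $d\geq5$. We index the letters by $\Z/d$. By the Riemann--Hurwitz formula, $f$ has two finite critical values $v_1,v_2$. The fibre over $v_k$ consists of one non-critical point $u_k$ and $(d-1)/2$ simple critical points. Thus $\Delta=\{v_1,v_2\}$ and $f^*\Delta=\{u_1,u_2\}$.

We show that the annihilator of $\bar E_0$ in $X^d$ kills $R/K^d$. Extend scalars to $\overline\F_2$. The annihilator is invariant under rotations, so it is spanned by vectors $(\zeta^i\chi)_i$ with $\zeta^d=1$ and $\chi\in X\otimes\overline\F_2$. Such a vector kills $R/K^d$ if $\zeta=1$ or if $\chi\in Y\otimes\overline\F_2$. So let $\zeta\neq1$. Applying a reflection, we see that $(\zeta^{-i}\chi)_i$ is in the annihilator too.

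View $\chi$ as a function supported on $P$. Its values sum to $0$, and $\chi(\infty)=0$ because $g_\infty$ has odd order in $G_n$. If $p$ is not a critical value, evaluating at $\tilde g_p$ gives
\begin{equation}\label{eq-reg}
\sum_i\zeta^i\chi(q_i)=\sum_i\zeta^{-i}\chi(q_i)=0
\end{equation}
for some enumeration $(q_i)$ of $f^{-1}(p)$. If $p=v_k$, we conjugate $\tilde g_p$ in $E$ so that it acts by $i\mapsto-i$. Evaluating at its square gives
\begin{equation}\label{eq-crit}
\sum_{j=1}^{(d-1)/2}(\zeta^j+\zeta^{-j})\chi(c_j)=0
\end{equation}
for some enumeration $(c_j)$ of the critical points over $p$. The coefficients in \eqref{eq-crit} are non-zero and distinct.

For finite $p\in P$, let $\mu(p)\geq1$ be the number of preimages of $p$ in $P$, increased by one if $p\in\{v_1,v_2\}$. Follow the orbit of $v_1$ and then that of $v_2$, stopping each at the first point already visited. Each walk produces at most one repeated arrival, so $\sum_p(\mu(p)-1)\leq2$.

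Suppose that $\chi(q)\neq0$ for some $q\notin\{u_1,u_2\}$, and let $p=f(q)$. If $p$ is not a critical value, then \eqref{eq-reg} has at least three non-zero terms. If it is, then \eqref{eq-crit} has at least two. In both cases $\mu(p)\geq3$. So $\mu(p)=3$, and $\mu=1$ elsewhere. It follows that $u_1,u_2\notin P$, and that these three, respectively two, points form the whole support of $\chi$. But the values of $\chi$ sum to $0$. Together with \eqref{eq-reg} or \eqref{eq-crit}, this is a non-singular Vandermonde system, so $\chi=0$, a contradiction.

Hence $\chi$ is supported on $\{u_1,u_2\}$, and is a multiple of $f^*\Delta$. If $\chi\neq0$, then $f^*\Delta\in X$, and so $f^*\Delta\in Y$. Thus $\chi\in Y\otimes\overline\F_2$.
\end{proof}

\begin{thm}\label{thm-levels}
Let $f$ be admissible and $n\geq1$. Then $G_n$ satisfies \eqref{hyp}. Let $\Psi_n=\{\psi\in\DD^0:f^*\psi\in X_n\}$. After conjugation by an element of $G_n^d$, the group $G_{n+1}$ is the common kernel in $L(G_n,Y_n)$ of the characters
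\begin{equation}\label{eq-relations}
a\eps+\chi^\sharp+(f^*\psi)^\flat,\qquad (a,\chi,\psi)\in\F_2\times X_n\times\Psi_n,\quad a\Delta+f_*\chi+\psi=0 .
\end{equation}
After this conjugation $G_{n+1}^{(2)}=\widehat K$. Moreover,
\begin{equation}\label{eq-X}
X_1=\F_2\Delta,\qquad X_{n+1}=\F_2\Delta+f_*X_n+\Psi_n .
\end{equation}
\end{thm}

\begin{proof}
The group $G_1=M$ satisfies \eqref{hyp}. Suppose that $G_n$ does. By Lemma~\ref{lem-normalize} and Proposition~\ref{prop-key}, we may assume that $R\subset G_{n+1}\subset L$. The group $G_{n+1}^{(2)}$ lies in $\widehat K$ and maps onto $A$. So $\widehat K=R\,G_{n+1}^{(2)}\subset G_{n+1}$, and Lemma~\ref{lem-head} gives $G_{n+1}^{(2)}=\widehat K$.

The group $L/\widehat K$ is an elementary abelian $2$-group, and its dual is spanned by $\eps$, the $\chi^\sharp$ and the $(f^*\psi)^\flat$. Hence every character of $G_{n+1}$ is the restriction of a combination of these. Also, $G_{n+1}$ is the common kernel of those combinations that vanish on it.

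By Lemma~\ref{lem-inertia}, the restriction of $\chi^\sharp$ corresponds to the set $f_*\chi$. By Step~1 above and the injectivity of $f^*$ on $\DD^0$, the restriction of $(f^*\psi)^\flat$ corresponds to $\psi$. This proves \eqref{eq-relations} and \eqref{eq-X}. In case \ref{A1} we get $X_{n+1}=0$. So $G_{n+1}$ satisfies \eqref{hyp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-rat}}
The portrait determines $d$, the set $P$, and the cycle types of the local monodromies. Given $M$, it therefore determines $\Delta$. It also determines $f_*$ on subsets of $P$.

Suppose $f^*\psi\subset P$. Then $\psi\subset P$: a point $p\in\psi\setminus P$ would not be a critical value, so its whole fibre would lie in $P$, giving $p\in f(P)\subset P$. For $p\in P$, we have $f^*\{p\}\subset P$ exactly when $p$ has $d$ incoming edges and all its predecessors of odd local degree lie in $P$. The sets $f^*\{p\}$ are pairwise disjoint. So the portrait determines all pairs $(\psi,f^*\psi)$ with $f^*\psi\subset P$.

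In particular, $f'$ is admissible, after a change of coordinate making it a polynomial in the dihedral case. By \eqref{eq-X}, an isomorphism of portraits matches the spaces $X_n$, $Y_n$, $\Psi_n$ of $f$ with those of $f'$.

Label the first levels so that $M(f)=M(f')$. We claim that for each $n$ some $w_n\in W_n$ conjugates $G_n(f')$ to $G_n(f)$ and induces this matching of characters. We can take $w_1=1$. Given $w_n$, the element $(w_n,\dots,w_n)$ conjugates one model group to the other, and matches the characters $\eps$, $\chi^\sharp$ and $(f^*\psi)^\flat$. Composing it with the two conjugations from Theorem~\ref{thm-levels} gives $w_{n+1}$. Hence $G(f)$ and $G(f')$ are conjugate.

If both monodromy groups contain $\Alt_d$, then they are equal, since the portrait shows whether some local monodromy is odd. This gives the second assertion.

Finally, let $f$ be an admissible polynomial. If $S$ invariably generates $G$, then its image invariably generates $M$. Conversely, assume that $S$ invariably generates $G_1$ and $G_n$. Let $E\subset G_{n+1}$ contain a conjugate of every $g_p$. Then $E$ maps onto $M$, and in particular is transitive on the letters. By Lemma~\ref{lem-inertia}, the sections at $i$ of the stabilizer of $i$ in $E$ include a conjugate of every $g_q$. So they form all of $G_n$, and Proposition~\ref{prop-key} gives $R\subset E$.

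As in the proof of Theorem~\ref{thm-levels}, $E$ contains $R\,E^{(2)}=G_{n+1}^{(2)}$. So $E$ is normal and contains all conjugates of all $g_p$. Thus $E=G_{n+1}$. By induction, $S$ invariably generates every $G_n$, and hence $G$. \qed

\subsection{Proof of Theorem~\ref{thm-poly}}
We use the following part of M\"uller's classification. It is not needed for $d\leq3$.

\begin{thm}[\cite{Mu}]\label{thm-Mu}
The monodromy group of a polynomial of prime degree $d$ is cyclic, dihedral, $\Alt_d$, $\Sym_d$, or one of the simple groups
\[
\mathrm{PSL}_3(2),\quad\mathrm{PSL}_2(11),\quad M_{11},\quad\mathrm{PSL}_3(3),\quad M_{23},\quad\mathrm{PSL}_5(2),
\]
in degrees $7,11,11,13,23,31$, respectively. Each of these six groups except $\mathrm{PSL}_2(11)$ occurs for a polynomial with exactly two finite critical values, whose local monodromies have orders $2$ and $4$.
\end{thm}

The group is cyclic exactly when $f$ is unicritical. For odd $d$, it is dihedral exactly when there are two finite critical values, both with local monodromy of order $2$. Parity distinguishes $\Alt_d$ from $\Sym_d$. So the portrait determines $M(f)$ for $d\notin\EE$. For $d=3$, either $M(f)$ is generated by the image of $g_\infty$, or the image of $S$ contains a $3$-cycle and a transposition. In both cases $S$ invariably generates $M(f)$.

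The ``only if'' statements are clear. By Theorem~\ref{thm-rat}, two cases remain, and both can be recognized from the portrait.

\emph{Case 1: $M(f)$ is dihedral, $d\geq3$, and $\Delta\in f^*\DD$.} In the notation of Step~3 above, each set $f^*\{p\}$ has $d$ elements or is one of $\{\infty\}$, $\{u_1\}$, $\{u_2\}$. So $\{v_1,v_2\}=\{u_1,u_2\}$. Then $P=\{v_1,v_2,\infty\}$, and the local degrees of $f^n$ over $v_1,v_2$ are at most $2$. Hence $G_n$ is generated by two involutions whose product is a $d^n$-cycle. It is therefore the dihedral group acting on the tree with levels $\Z/d^k$, $k\leq n$. Any reflection together with any $d^n$-cycle generates it. Both assertions follow.

\emph{Case 2: $f$ is unicritical.} These groups are described in \cite{Pink,AH}. For completeness we give a short argument, which uses Koch's maps on configuration space \cite{Koch}. Since $G(f)$ is a pro-$d$ group, its maximal subgroups are normal, and \ref{poly-i} holds.

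Let $c$ be the finite critical point and let $P_0=P\setminus\{\infty\}$. If $P_0$ is infinite, then $g_{f^n(c)}$ acts on level $n$ as a single $d$-cycle. By induction, $G_n=[C_d]^n$ for all $n$.

Let $P_0$ be finite. Either $c\in P_0$, or exactly one pair of distinct points $q,q'\in P_0$ has $f(q)=f(q')$. In the latter case $q-c=\zeta(q'-c)$ for a primitive $d$-th root of unity $\zeta$. Applying a field automorphism of $\C$ to $f'$ changes neither its portrait nor its group. So we may assume that $f$ and $f'$ have the same $\zeta$.

For $x\in\C^{P_0}$, put $c(x)=x_c$ in the first case and $c(x)=(x_q-\zeta x_{q'})/(1-\zeta)$ in the second. Let $F_x(z)=(z-c(x))^d$, and define a polynomial map $\Phi$ of $\C^{P_0}$ by
\[
\Phi(x)_{f(c)}=0,\qquad\Phi(x)_{f(p)}=F_x(x_p)\quad(p\in P_0).
\]
The points $x$ for which each of $x,\Phi(x),\dots,\Phi^n(x)$ has distinct coordinates form a Zariski open, hence connected, set. Over it, the towers $F_{\Phi^{n-1}(x)}\circ\dots\circ F_x$ form a continuous family, branched only over $\infty$ and the coordinates of $\Phi^n(x)$. So their monodromy groups are all conjugate in $W_n$. The postcritical sets of $f$ and $f'$ give two such points $x$. The corresponding towers are those of $f^n$ and $f'^n$, up to affine coordinate changes. This proves \ref{poly-ii}. \qed

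\section{Branch properties and explicit models}\label{sec-branch}

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
\ref{s-i} Put $K_n=G_n^{(2)}$. The normal subgroup $[G_n,G_n]$ of $K_n$ maps onto $A$, so it equals $K_n$. Thus $\mathfrak C=\varprojlim K_n$. By Theorem~\ref{thm-levels}, $K_{n+1}$ contains $K_n^d$, and it contains a conjugate of $K_n\wr A$. So $\mathfrak C^d\subset\mathfrak C$. By induction and compactness, $\mathfrak C$ contains a conjugate of $[A]^\infty$. If $P$ is finite, then $[G_n:K_n]=|X_n|\leq2^{|P|-1}$ for all $n$, so $\mathfrak C$ has finite index.

\ref{s-ii} The $s_k$ are characters of $W$, with $s_0=\eps$ and $s_{k+1}=s_k^\sharp$. So the restriction of $s_a$ to $G$ corresponds to the set $a(f_*)\Delta$. Since $d$ is odd, we have $\eta^\flat=\eta^\sharp$ on $L$ for $\eta\in Y_n$, and $f^*\DD\cap\DD^0=f^*\DD^0$. Hence $X_n$ consists of the $s_a$ with $\deg a<n$, and $Y_n$ consists of those with $a\in J_f$.

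Let $U_n\subset W_n$ be defined by those conditions \eqref{eq-IJ} that involve only the first $n$ levels. By Theorem~\ref{thm-levels} and induction, $G_n$ is conjugate to $U_n$. Comparing orders shows that $U_{n+1}\to U_n$ is onto. So $U_n=G(I_f,J_f)_n$, and $G$ is conjugate to $G(I_f,J_f)$.

Conversely, $a\in I_f$ exactly when $s_a$ vanishes on $G$. By Proposition~\ref{prop-key}, $a\in J_f$ exactly when $s_a(g|_i)$ is independent of $i$ for all $g\in G$ fixing the first level. Both properties are invariant under conjugation in $W$.
\end{proof}

\begin{ex}\label{ex-J}
For a cubic polynomial satisfying Assumption~(Y), no non-empty set $f^*\psi$ lies in $P\setminus\{\infty\}$. So $J_f=I_f$, and the groups of \cite{HLW} are classified by a single polynomial over $\F_2$, the generator of the ideal $I_f$.

Now let $f(z)=z^3-3a^2z$ with $a^4=-1/4$. Its critical values lie on the cycles $\pm2a^3\leftrightarrow\pm2a$. Here $\Delta=\{\pm2a^3\}$ and $f_*\Delta=\{\pm2a\}=f^*\Delta$. Therefore $I_f=(\xi^2+1)$ and $J_f=I_f+\F_2\,\xi$, so the second kind of relation in \eqref{eq-IJ} does occur.
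\end{ex}

\section{Isomorphic portraits with non-conjugate groups}\label{sec-counter}

We now prove Theorem~\ref{thm-counter}. All maps below have algebraic coefficients.

\subsection{Polynomials}
Polynomials with finite critical values $0$ and $1$ correspond to bicoloured plane trees $f^{-1}([0,1])$; see \cite[Ch.~2]{LZ}. Black vertices lie over $0$ and white vertices over $1$. The monodromy group is generated by the rotations $\sigma_0,\sigma_1$ of the edges about the black and the white vertices.

If the tree has leaves of both colours, we precompose $f$ with an affine map so that $0$ is a black leaf and $1$ is a white leaf. Then $f$ fixes $0$ and $1$, so it is PCF. Its portrait depends only on the lists of black and white degrees. It thus suffices to find two such trees with the same lists and non-conjugate monodromy groups.

\emph{Composite $d\geq6$.} Write $d=ab$ with $a\geq2$ and $b\geq3$. Take a black vertex of degree $2a$. Let $a$ of its neighbours be leaves, and attach $b-2$ black leaves to each of the other $a$. If the two kinds of neighbours alternate, the tree has a rotational symmetry, and $M(f)$ is imprimitive.

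If the white leaves are consecutive, there is no rotational symmetry, and we claim that $M(f)$ is primitive. Otherwise $f=g\circ h$ with polynomials $g,h$ of degree at least $2$. If $g$ had no multiple zero, its only finite critical value would be $1$. Then $g-1$ would be a power of a linear polynomial, which the white leaves exclude. So $g$ has a multiple zero $y$. As $f$ has only one multiple zero, $h-y$ is a power of a linear polynomial. This gives a rotational symmetry, a contradiction.

\emph{The degrees $d\in\EE$.} Take an exceptional polynomial from the last sentence of Theorem~\ref{thm-Mu}, with $\sigma_0$ of order $2$ and $\sigma_1$ of order $4$. Let its tree have $m$ vertices of degree $4$. It has $2m+2$ leaves. As $d$ is odd, the number of leaves of each colour is odd. So there are $2k+1$ white leaves, with $0\leq k\leq m$.

We build a second tree with the same degrees. Place on the real axis a path from a black leaf to a white leaf that passes through all white vertices of degrees $2$ and $4$. At each vertex of degree $4$ attach two branches that are mirror images of each other. At $k$ of these vertices the branches have length two, and at the others they have length one.

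The reflection in the axis permutes the edges and conjugates $\sigma_0,\sigma_1$ to their inverses. So the $d$-cycle $\sigma_0\sigma_1$ is conjugate to its inverse in the normalizer of the new monodromy group. The exceptional groups of Theorem~\ref{thm-Mu} are self-normalizing in $\Sym_d$, and in them no element of order $d$ is conjugate to its inverse \cite{Atlas}. So the two monodromy groups are not conjugate.

\emph{The degree $d=4$.} Let $f_\zeta(z)=(1+(\zeta-1)z)^4$ with $\zeta\in\{\sqrt{-1},-1\}$. In both cases the critical point maps to $0\mapsto1\mapsto1$. These maps belong to the family studied in \cite{AH}; we check directly that the groups $G_3$ have different orders.

We have $H:=G_2=C_4\wr C_4$. Choose the generators $g_0,g_1$ of $G$. Since $g_0^4=1$, we may conjugate $G_3$ by an element of $H^4$ so that $g_0$ has trivial sections. Numbering the letters cyclically, we then have
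\[
g_1=(a,b,1,1)\quad\text{if }\zeta=\sqrt{-1},\qquad g_1=(a,1,b,1)\quad\text{if }\zeta=-1,
\]
where $a,b$ have order $4$ and generate $H$. The stabilizer of the first level is generated by the four cyclic shifts of $g_1$. In both cases its image in $(H/[H,H])^4$ has order $4^4$.

For $\zeta=\sqrt{-1}$, two adjacent shifts have commutator $(1,[b,a],1,1)$, so $[H,H]^4\subset G_3$. For $\zeta=-1$, consider the quotient of $H$ by $[H,[H,H]]$. It is the Heisenberg group over $\Z/4$, and it has an automorphism exchanging $a$ and $b$. For every element of the stabilizer, this automorphism carries the first section to the third. So $([a,b],1,1,1)\notin G_3$, and $G_3$ is smaller. This completes the proof of \ref{c-i}.

\subsection{Rational maps with cyclic monodromy}
Let $d\geq3$, let $\zeta$ be a primitive $d$-th root of unity, and let $\omega\in\{\zeta,\zeta^{-1}\}$. Consider the equation
\[
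(1-\zeta)(1-\omega)x^{d+1}=(x-\zeta)(1-\omega x).
\]
Its $d+1$ roots are non-zero and sum to $0$. A root with $x^d=1$ satisfies $(x-1)(\omega x-\zeta)=0$. If all roots were of this kind, then $\zeta/\omega=-1$ and $d+1$ would be even. These two conditions are incompatible. So we can choose a root with $x^d\neq1$, and define $f$ by
\[
\frac{f(z)-\zeta}{f(z)-\omega x}=\frac{1-\zeta}{1-\omega x}\,z^d .
\]
For both values of $\omega$, the critical orbits are $0\mapsto\zeta\mapsto1\mapsto1$ and $\infty\mapsto\omega x\mapsto x\mapsto x$. The orbifold has signature $(d,d,d,d)$, so $f$ is not a Latt\`es map.

Let $f(z)=t$. The field of the second level is generated over $\C(z)$ by $d$-th roots of the functions
\[
\alpha_k=\frac{z-\zeta^{k+1}}{z-\zeta^k\omega x},\qquad k\in\Z/d .
\]
These are independent modulo $d$-th powers. So $H:=G_2=C_d\wr C_d$, and $H/[H,H]$ has order $d^2$. The product of the $\alpha_k$ is a constant multiple of $(t-1)/(t-x)$. Hence the fixed field of $[H,H]$ is generated over $\C(t)$ by $d$-th roots of $(t-\zeta)/(t-\omega x)$ and $(t-1)/(t-x)$.

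Consider the image in $(H/[H,H])^d$ of the stabilizer of the first level in $G_3$. Its order is a conjugacy invariant of $G(f)$. By the above, it is the Galois group over $\C(z)$ of the $d$-th roots of the $\alpha_k$ and of
\[
\beta_k=\frac{z-\zeta^k}{z-\zeta^kx},\qquad k\in\Z/d .
\]
If $\omega=\zeta$, the two families coincide, and the order is $d^d$. If $\omega=\zeta^{-1}$, then $\alpha_0$ has order $1$ at $\zeta$ and order $0$ at $\zeta x$, while every product of powers of the $\beta_k$ has opposite orders at these points. So the order of the group exceeds $d^d$. This proves \ref{c-ii}.

\subsection{Rational maps with symmetric monodromy}
\emph{The degree $d=3$.} For $\alpha\in\{\sqrt{-3},\,1+\sqrt{-2}\}$, let $\Lambda=\Z[\alpha]$, and let $f$ be the Latt\`es map induced by multiplication by $\alpha$ on $(\C/\Lambda)/\{\pm1\}$. Its postcritical set is the image of $\frac12\Lambda/\Lambda$. Each of these four points has one postcritical preimage and one simple critical preimage. In both cases multiplication by $\alpha$ exchanges $1$ and $\alpha$ modulo $2\Lambda$, so the portraits are isomorphic.

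We have $G_n\cong(\Lambda/\alpha^n\Lambda)\rtimes\{\pm1\}$. So $G_1=\Sym_3$ in both cases. However, $\Lambda/\alpha^2\Lambda$ is $(\Z/3)^2$ in the first case and $\Z/9$ in the second.

\emph{The degree $d=4$.} Here Lemma~\ref{lem-normalize} fails because of the double cover $\mathrm{GL}_2(3)$ of $\Sym_4$, which is also one of the exceptional groups in \cite{BKN}. For $x\neq-2$ put
\begin{gather*}
x_1=x,\qquad x_2=-\frac{1+2x}{2+x},\qquad u=x_1x_2,\qquad c=3u-1,\qquad c'=u(3-u),\\
h(z)=\frac{z^3\big(z-c(3-u)/2\big)}{z-2u}.
\end{gather*}
Note that $x_1+x_2=-(1+u)/2$. Comparing elementary symmetric functions shows that the fibres of $h$ over $v=c^4/2$ and $v'=u^2(3-u)^4/2$ are
\[
\{c,c,cx_1,cx_2\}\qquad\text{and}\qquad\{c',c',c'/x_1,c'/x_2\}.
\]
Let $\Omega$ be the cofinite set of $x$ for which $u\notin\{0,\pm1,3,1/3,7\pm4\sqrt3\}$. The last two values are those with $x_1=x_2$. For $x\in\Omega$, the map $h$ has ramification type $(3,1)$ over $0$ and $\infty$, and type $(2,1,1)$ over $v\neq v'$. So $M(h)=\Sym_4$.

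For $\chi\in\DD^0$, compose the double cover branched at $\chi$ with $h$. Call $\chi$ \emph{special} if the resulting monodromy group in $\F_2\wr\Sym_4$ meets $\F_2^4$ inside $\langle\mathbf1\rangle$. The special sets form a subspace. Let $\chi_j=\{cx_1,c'/x_j\}$.

\emph{Claim. Exactly one of $\chi_1,\chi_2$ is special.}

View $\Sym_4=\mathrm{PGL}_2(3)$ as acting on the four lines of $\F_3^2$, and take local monodromies of $h$ with product $1$. We lift them to $\mathrm{GL}_2(3)$. Lift the two $3$-cycles to elements of order $3$. Both lifts of a transposition are conjugate to $\mathrm{diag}(1,-1)$. At $v$, choose the lift that acts by $-1$ on the line corresponding to $cx_1$. At $v'$, choose the lift that makes the product equal to $1$. The action on the eight non-zero vectors defines a double cover branched at $\chi_1$ or at $\chi_2$, and this set is special.

If both were special, then so would be $\chi_1+\chi_2=h^*\{v'\}$. In the corresponding group, the local monodromy at $v$ has equal coordinates at its two fixed letters. By conjugation, so does every element over a transposition. This was the only use of $d\geq5$ in Lemma~\ref{lem-normalize}, so the group is conjugate into $\langle\mathbf1\rangle\times\Sym_4$. As in Step~1 of Proposition~\ref{prop-key}, we get $h^*\{v'\}=h^*\psi$ with $|\psi|$ even. But $h^*$ is injective on $\DD$, since every fibre contains a point of odd local degree. This proves the claim.

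The covers vary continuously over the connected set $\Omega$, so the special index does not depend on $x$. Now let $f=(cx_1/v)\,h$. It fixes $0$, $\infty$, and its critical value $cx_1$. Its remaining critical value equals $c'/x_j$, and is then fixed, exactly when
\begin{equation}\label{eq-j}
(3u-1)^3=u(3-u)^3x_1x_j .
\end{equation}
We check that \eqref{eq-j} has a solution in $\Omega$ for each $j$.

For $j=2$ it reads $(u-1)(u^4-8u^3+46u^2-8u+1)=0$. The roots of the quartic factor satisfy $u+1/u=4\pm2\sqrt{-7}$. They are not real, so they give points of $\Omega$.

For $j=1$ it reads
\[
x^3(1+2x)(x^2+2x+3)^3=(2+x)(3x^2+2x+1)^3 .
\]
The ten roots sum to $-13/2$, so some root $x$ differs from $\pm1$. Clearly $x\neq-2$. Equation \eqref{eq-j} excludes $u\in\{0,3,1/3\}$, and for $u=\pm1$ it would give $x^2=1$. If $u=7\pm4\sqrt3$, then $x_1=x_2$, and $u$ would solve the equation for $j=2$, which it does not. So $x\in\Omega$.

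We obtain PCF maps $f_1,f_2$ with isomorphic portraits, such that $\Delta=\chi_j$ for $f_j$. The set $\Delta$ is special exactly when, for every $g\in G_2$ fixing the first level, the four sections of $g$ have the same sign. This property is invariant under conjugation, and it holds for exactly one of $f_1,f_2$. This proves \ref{c-iii}, and completes the proof of Theorem~\ref{thm-counter}. \qed

\end{document}
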